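# Linked-Cluster Multiconfigurational Approach for Correlated Exciton-Phonon Dynamics with Guaranteed Accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

We introduce a linked-cluster multiconfigurational approach for finite-temperature multi-exciton dynamics and prove that it converges to the fully quantum dynamics of the Bose-Hubbard-Holstein model. At any fixed time and bounded initial density, it gives populations, coherences and pair densities to accuracy $\varepsilon$ at a cost that does not depend on the number of excitons or sites. The cost is polynomial in $1/\varepsilon$ in every dimension $D$, for all interaction and coupling strengths, and grows more slowly than any power of $1/\varepsilon$ on a chain. The proof rests on a new bosonic light cone of radius $O(t^D)$, with no logarithmic corrections and with errors that multiply over separated regions. We also prove that the multiconfigurational Ehrenfest approach admits no such guarantee. It needs exponentially many permanents to reproduce the on-site pair density, and it misses a phonon-mediated contribution even with a complete set of modes.

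## I. Introduction

Spatial correlations between excitons are shaped both by their mutual interaction and by the lattice vibrations to which they couple. Simulating them is difficult because the Hilbert space grows exponentially with system size and is unbounded on each site.

Ghosh, Sarkar and Mandal [1] recently addressed this problem by coupling a multiconfigurational bosonic wavefunction [2] to quasi-classical phonons through the Ehrenfest force. Their simulations show pair correlations that mean-field theory misses, and these are reproduced well along precomputed mean-field phonon paths. Matrix-product states have likewise been combined with Ehrenfest dynamics [3]. Neither scheme bounds the error relative to the fully quantum model.

Error bounds are available for related models. Without phonons, Yin and Lucas [4] proved a linear light cone for finite-density states on a bosonic chain and bounded the cost of simulating it. In $D$ dimensions, Kuwahara, Vu and Saito [5] obtained a cone of radius $t^D\,\mathrm{polylog}\,t$ and posed the removal of the logarithms as an open problem. The shorter proof by Elgart and Lemm [6] retains them. For $D\ge2$, diagonalizing a ball whose radius is set by these bounds costs more than any power of $1/\varepsilon$. Polynomial cost at arbitrary fixed time is known for spins [7,8], but those proofs require bounded local operators.

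In the present work, we replace the single global wavefunction of Ref. [1] by a sum over small clusters in which excitons and phonons are correlated quantum mechanically. We prove an error bound for this approach (Theorem 1) using a new locality estimate (Theorem 2). To our knowledge, this is the first polynomial-cost guarantee at arbitrary fixed time for interacting lattice bosons in $D\ge2$, even without phonons. We then derive two lower bounds on the error of Ehrenfest-type propagation (Theorem 3).

Several ingredients come from earlier work. Linked-cluster expansions were applied to quantum dynamics in Ref. [9], and our grouping into blocks follows the spin algorithm of McDonough *et al.* [8]. Path expansions go back to Chen and Lucas [10] and were adapted to bosons in Ref. [6]. Weighted particle numbers control transport in Refs. [6,11,12], and oscillator truncations were bounded in Refs. [13,14]. The new step is a path expansion in which no exciton can keep up with the path. This removes the need for an occupation cutoff in the locality proof. All results are analytical, and no simulations are reported.

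## II. Theory

**Many-body exciton-phonon Hamiltonian.** We consider a $D$-dimensional hypercubic lattice of $N$ sites, with open or periodic boundaries and lattice distance $d$. With $\hbar=1$,

$$
\hat H=\sum_b\hat h_b+\sum_i\Big[E_i\hat n_i+\frac U2\hat n_i(\hat n_i-1)+\frac{\hat P_i^2+\omega_0^2\hat R_i^2}{2}+\gamma\hat n_i\hat R_i\Big].\tag{1}
$$

Here $\hat n_i=\hat X_i^\dagger\hat X_i$, and $\hat h_b=-\tau(\hat X_i^\dagger\hat X_j+\hat X_j^\dagger\hat X_i)$ for a nearest-neighbor bond $b=\{i,j\}$. We take $\tau,\omega_0>0$ and $\gamma\ge0$. The site energies $E_i$ are arbitrary, which includes static disorder. For $D=1$ this is the model of Ref. [1].

As in that work, the phonons start in thermal equilibrium and all $N_{\rm ex}$ excitons start in one normalized orbital $\phi$. Let $\bar n=N_{\rm ex}\max_i|\phi_i|^2$ be the peak density. For $0\le\theta_i\le1$, the initial state satisfies

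$$
\big\langle e^{\sum_i\theta_i\hat n_i}\big\rangle_0=\Big(\sum_i|\phi_i|^2e^{\theta_i}\Big)^{N_{\rm ex}}\le e^{2\bar n\sum_i\theta_i}.\tag{2}
$$

The observable $\hat O$ acts on the excitons in a set $S$ of at most two sites, which may be far apart. It conserves $\hat n_S=\sum_{i\in S}\hat n_i$ and has norm at most $n^2$ when $\hat n_S=n$. This covers the one-body density matrix $\rho^{(1)}_{ij}$ and the pair density $\rho^{(2)}(i,j)$.

For a final time $t$, we define

$$
v=4D\tau,\qquad \vartheta=1+vt,\qquad \ell=2\vartheta+\bar n\vartheta^D.\tag{3}
$$

The symbols $C$ and $c$ denote positive constants that depend only on $D$ and may change between lines.

**Linked-cluster multiconfigurational approach.** The approach has four parameters: a block scale $m$, a cluster order $k_0$, an exciton cutoff $K$ and a phonon cutoff $B$.

First, we cut each lattice axis into intervals of between $12m$ and $24m$ sites, leaving shorter axes uncut. Products of these intervals are called blocks. Let $\mathcal A_0$ be the set of blocks that meet $S$. For a set $\mathcal A$ of other blocks, let $F(\mathcal A)$ be the expectation of $\hat O$ at time $t$ when hopping is kept only within the region $\Lambda$ covered by $\mathcal A_0\cup\mathcal A$. Inclusion-exclusion gives

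$$
\langle\hat O\rangle_t=\sum_{\mathcal C}w(\mathcal C),\qquad
w(\mathcal C)=\sum_{\mathcal A\subseteq\mathcal C}(-1)^{|\mathcal C|-|\mathcal A|}F(\mathcal A).\tag{4}
$$

If a block of $\mathcal C$ is not connected to $\mathcal A_0$ through $\mathcal C$, it does not affect any $F(\mathcal A)$ in the sum, so $w(\mathcal C)=0$. We keep the connected clusters with $|\mathcal C|\le k_0$. Each region then has at most $V=(k_0+2)(24m)^D$ sites.

Second, we restrict the initial state to $\Lambda$. Let $q=\sum_{i\in\Lambda}|\phi_i|^2$. The reduced exciton state is exactly a mixture in which $n$ excitons occupy the normalized restriction of $\phi$, with probability

$$
\pi_n=\binom{N_{\rm ex}}{n}q^n(1-q)^{N_{\rm ex}-n}.\tag{5}
$$

We keep the terms with $n\le K$.

Third, we represent the thermal phonons by modes $\hat a_\alpha$ that start in their vacuum. Let $n_T$ be the thermal occupation and $g=\gamma/\sqrt{2\omega_0}$. There are two exact ways to do this.

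* In the *trajectory form*, the thermal state is a Gaussian mixture of coherent states [15]. We sample classical $R_i,P_i$ with variances $n_T/\omega_0$ and $n_T\omega_0$, propagate them freely, and work in the displaced frame. One mode per site remains, with frequency $\omega_0$ and coupling $g$.
* In the *deterministic form*, we use thermofield doubling [16]. Then $R_i(t)=0$, and each site has two modes, with frequencies $\pm\omega_0$ and couplings $g\sqrt{n_T+1}$ and $g\sqrt{n_T}$.

In both forms the local Hamiltonian is

$$
\hat H_\Lambda(t)=\hat H_{{\rm e},\Lambda}+\gamma\sum_{i\in\Lambda}R_i(t)\hat n_i+\sum_\alpha\Big[\omega_\alpha\hat a_\alpha^\dagger\hat a_\alpha+g_\alpha\hat n_{i(\alpha)}(\hat a_\alpha+\hat a_\alpha^\dagger)\Big],\tag{6}
$$

where $\hat H_{{\rm e},\Lambda}$ is the purely excitonic part and $i(\alpha)$ is the site of mode $\alpha$. We write $\bar g$ for the sum of the couplings on one site.

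Finally, we expand each local wavefunction in exciton and phonon occupations,

$$
|\Psi_B(t)\rangle=\sum_{|\vec n|=n}\ \sum_{\sum_\alpha\sqrt{\mu_\alpha}\le B}A_{\vec n\vec\mu}(t)\,|\vec n\rangle|\vec\mu\rangle,\qquad
i\partial_t|\Psi_B\rangle=\hat\Pi\hat H_\Lambda\hat\Pi|\Psi_B\rangle,\tag{7}
$$

where $\hat\Pi$ projects on the retained configurations. The cutoff involves square roots because $n$ excitons on one site can create of order $n^2$ phonons. At $B=0$, the trajectory form reduces to a classical path approximation.

We denote the resulting estimate of Eq. (4) by $O_{\rm LC}$. In the trajectory form it includes the ensemble average.

## III. Results and Discussion

**Convergence towards the fully quantum dynamics.** Our main result is the following.

**Theorem 1.** *There is a constant $C_1\ge e$, depending only on $D$, with the following property. Let $m\ge C_1\ell$, $k_0\ge4\cdot3^D$, $K\ge\max(1,15\bar nV)$ and $B=12(1+\bar gt)K$. Then*

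$$
\big|\langle\hat O\rangle_t-O_{\rm LC}\big|\le(\ell/m)^{cmk_0}+C^{k_0}e^{-K}.\tag{8}
$$

*For $0<\varepsilon<1/2$, the deterministic form reaches accuracy $\varepsilon$ in*

$$
\exp\!\Big[C\lambda\,\ell^{D-1}\big(\ell+\ln\varepsilon^{-1}\big)\Big],\qquad\lambda=\ln[(2+\bar n)(1+\bar gt)],\tag{9}
$$

*arithmetic operations, up to a factor polynomial in $t$ times the energy scales of Eq. (6). For $D=1$, at fixed time and model parameters, the cost is $\varepsilon^{-o(1)}$ as $\varepsilon\to0$.*

*The same costs apply to each trajectory of the trajectory form, where $\bar g=g$ does not depend on temperature. In that form, $O(\ell^4\varepsilon^{-2})$ trajectories give accuracy $\varepsilon$ with probability at least $0.99$.*

Neither $N$ nor $N_{\rm ex}$ appears in these bounds, and Eq. (8) is uniform in $U$ and in the static disorder. We prove the theorem in the next four parts.

**Locality of the correlated dynamics.** For a set of bonds $\mathcal E$, let $F[\mathcal E]$ be $\langle\hat O\rangle_t$ with hopping only on $\mathcal E$. For a set of sites $Z$, define

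$$
\Delta_ZF[\mathcal E]=F[\mathcal E]-F[\mathcal E\setminus\{\text{bonds touching }Z\}].
$$

Let $\partial Z$ be the set of bonds with exactly one end in $Z$.

**Theorem 2.** *Let the initial state have fixed exciton number and obey the bound in Eq. (2), with the phonons in any state. Let $m\ge\ell$ be an integer and $p\ge1$. If $S,Z_1,\dots,Z_p$ are pairwise more than $12m$ apart, then for every $\mathcal E$,*

$$
\big|\Delta_{Z_1}\cdots\Delta_{Z_p}F[\mathcal E]\big|\le\ell^2\prod_{j=1}^p|\partial Z_j|\Big(\frac{C\ell}{m}\Big)^m.\tag{10}
$$

*Proof.* At fixed exciton number the hopping is bounded, so the manipulations below are justified in the interaction picture of the on-site terms. We purify the initial state and call it $\Psi_0$.

*Step 1: an exact path expansion.* A *history* consists of a time-dependent set of active bonds and finitely many insertions $(b,u)$ with $0<u<t$. At an insertion, the density operator $\hat\rho$ is replaced by $-i[\hat h_b,\hat\rho]$. The value of the history is $\mathrm{Tr}[\hat O\hat\rho(t)]$. We use two rules.

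(R1) Suppose a second history is obtained from a first by switching off some bonds at some times. By Duhamel's formula, the difference of their values is an integral over $u$ and a sum over the bonds $b$ switched off at $u$. Each term follows the first history before $u$, follows the second after $u$, and has an extra insertion $(b,u)$.

(R2) A history with an insertion $(b,u)$ has value zero if $b$ is disjoint from $S$, from all bonds active after $u$, and from all later insertions. In that case $\hat O$, propagated back to time $u$, commutes with $\hat h_b$.

Apply (R1) to one difference $\Delta_Z$. This produces an insertion $(b_1,u_1)$, after which all bonds touching $\Gamma_0=Z$ are off. By (R2), only $b_1\in\partial Z$ contributes.

Suppose we have produced insertions $(b_1,u_1),\dots,(b_k,u_k)$, and that all bonds touching $\Gamma_0,\dots,\Gamma_{k-1}$ are off after $u_k$. Define the growing ball

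$$
\Gamma_k(u)=\{i:\ d(i,b_k)\le2+v(u-u_k)\},\qquad u>u_k.\tag{11}
$$

If we also switch off all bonds touching $\Gamma_k(u)$, the value is zero by (R2). Hence (R1) expresses the current history through histories with one more insertion $(b_{k+1},u_{k+1})$, where $u_{k+1}>u_k$.

The new bond was active at $u_{k+1}$, so it touches none of $\Gamma_0,\dots,\Gamma_{k-1}$ at that time. It touches $\Gamma_k(u_{k+1})$, and by (R2) it contributes only if exactly one of its ends lies there. We stop after $m$ insertions.

Each step moves at most $3+v(u_{k+1}-u_k)$ sites, and $vt\le m$. The whole construction therefore stays within distance $4m$ of $Z$. It never reaches $S$ or the construction around another $Z_j$. This justifies each use of (R2) and allows us to expand the $p$ differences one after another.

The left side of Eq. (10) is thus a sum and integral over $p$ paths of $m$ insertions each. Given $b_k$ and $s=u_{k+1}-u_k$, there are at most $C(1+vs)^{D-1}\le Ce^{(D-1)vs}$ choices of $b_{k+1}$. The total measure of the paths from $Z$ is at most

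$$
|\partial Z|\,C^me^{(D-1)vt}\,t^m/m!.\tag{12}
$$

Call the $pm$ insertions and the pair $(S,t)$ *events*. Any two distinct events $(Y,u)$ and $(Y',u')$ satisfy

$$
d(Y,Y')>1+v|u-u'|.\tag{13}
$$

Within one path, this holds because each bond has an end outside every earlier ball. In all other cases the distance exceeds $4m$.

*Step 2: a weight that absorbs the bosonic factors.* Expanding the commutators writes a history as $2^{pm}$ terms $\langle\Phi'(t)|\hat O|\Phi(t)\rangle$, up to phases. Both vectors start from $\Psi_0$, and each inserted $\hat h_b$ acts on exactly one of them.

Let $\sigma=\vartheta/\ell\le1/2$ and $f(y)=\sigma/(1+e^y)$. Define

$$
y_i(u)=\min_{(Y,u'):\,u'>u}\big[d(i,Y)-v(u'-u)\big],\qquad
\hat W(u)=\exp\sum_if\big(y_i(u)\big)\hat n_i,\tag{14}
$$

where the minimum runs over events, and values at $u=t$ are limits. The weight is large on sites from which a particle of speed $v$ could reach a future event.

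Between events, $\dot y_i=v$, and $|y_i-y_j|\le1$ on neighboring sites. The on-site terms commute with $\hat W$, so

$$
\frac{d}{du}\|\hat W\Phi\|^2=\Big\langle\hat W\Phi\Big|\sum_{ij}J_{ij}\hat X_i^\dagger\hat X_j\Big|\hat W\Phi\Big\rangle.
$$

The matrix $J$ is Hermitian, with $J_{ii}=-2v|f'(y_i)|$. Its off-diagonal entries vanish except on active bonds, where $|J_{ij}|=2\tau\sinh|f(y_i)-f(y_j)|$.

Since $|f''|\le|f'|\le\sigma/4$, the difference $|f(y_i)-f(y_j)|$ is at most $(e-1)|f'(y_i)|$ and at most $1/8$. Hence $|J_{ij}|\le4\tau|f'(y_i)|$. Each site has at most $2D$ neighbors and $v=4D\tau$, so $J\le0$ by diagonal dominance. The weighted norm therefore does not increase between events.

At an insertion $(b,u)$, let $\hat W_-$ and $\hat W_+$ be the weights just before and after $u$. No $y_i$ decreases. On the two sites of $b$, Eq. (13) shows that $y_i$ jumps from at most $0$ to more than $1$. As $f(0)-f(1)>0.23\sigma$, we obtain

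$$
\hat W_+\hat W_-^{-1}\le e^{-0.23\sigma\hat n_b},
$$

where $\hat n_b$ counts the excitons on $b$. The operator $\hat W_-\hat h_b\hat W_-^{-1}$ conserves $\hat n_b$ and has norm at most $\tau e^{1/8}n$ when $\hat n_b=n$. Therefore

$$
\|\hat W_+\hat h_b\hat W_-^{-1}\|\le\tau e^{1/8}\sup_{n\ge0}ne^{-0.23\sigma n}\le2\tau/\sigma.\tag{15}
$$

The vector that does not receive the insertion cannot gain weighted norm.

At $u=t$, the weight has $f=\sigma/2$ on $S$. Thus $\|\hat W^{-1}\hat O\hat W^{-1}\|\le\sup_nn^2e^{-\sigma n}\le\ell^2$. Combining these estimates bounds the value of each history by

$$
\ell^2(4\tau/\sigma)^{pm}\,\|\hat W(0)\Psi_0\|^2.\tag{16}
$$

*Step 3: the initial weight.* The bonds of one path lie within one site of a walk of length at most $4m$. Since $m\ge\vartheta$, all events together are covered by $Cpm/\vartheta$ balls of radius $2\vartheta$. A ball centered at $i_0$ contributes at most

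$$
\sum_if\big(d(i,i_0)-3\vartheta\big)\le C\sigma\vartheta^D
$$

to $\sum_if(y_i(0))$. Equation (2) and the inequality $\bar n\sigma\vartheta^{D-1}\le1$ then give $\|\hat W(0)\Psi_0\|^2\le e^{Cpm}$.

Multiplying Eqs. (12) and (16), and using $\tau t/\sigma\le\ell$, $vt\le m$ and $m!\ge(m/e)^m$, proves Eq. (10). ∎

Repeating Steps 2 and 3 with $(S,t)$ as the only event and with $\sigma=1/\ell$ gives

$$
\big\langle e^{\hat n_S/\ell}\big\rangle_t\le C,\qquad|\langle\hat O\rangle_t|\le C\ell^2.\tag{17}
$$

For $p=1$, take $Z$ to be all sites farther than $12m$ from $S$. Discarding these sites changes $\langle\hat O\rangle_t$ by at most $(C\ell/m)^m$. The light cone thus has radius $O(\ell)=O(t^D)$, with factorial tails and no logarithms.

For $D=1$ without phonons, this is the form found in Ref. [4]. For $D\ge2$, it removes the logarithms of Refs. [5,6] in the present setting. Those works bound trace norms, allow finite-range interactions and assume only single-site moment bounds. We bound expectation values, for on-site interactions, under the joint condition of Eq. (2).

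**Convergence of the cluster series.** Consider a connected cluster $\mathcal C$ of $k\ge4\cdot3^D$ blocks. By Eq. (4), $w(\mathcal C)=\prod_{Z\in\mathcal C}\Delta_ZF[\mathcal E]$, where $\mathcal E$ contains the bonds within $\mathcal A_0\cup\mathcal C$.

Blocks that are not adjacent, even diagonally, are more than $12m$ apart. At most $2\cdot3^D$ blocks are adjacent to $\mathcal A_0$. From the rest we can greedily select $p\ge k/(2\cdot3^D)$ mutually nonadjacent blocks.

Expand the unselected differences into at most $2^k$ terms and apply Theorem 2 to each. Since $|\partial Z|\le C^m$ for a block, we find for $m\ge C_1\ell$ that

$$
|w(\mathcal C)|\le2^k\ell^2(C\ell/m)^{mk/(2\cdot3^D)}.\tag{18}
$$

To count clusters, merge $\mathcal A_0$ into one root. The resulting graph of blocks has degree at most $4D$. A walk of length $2k$ around a spanning tree determines a cluster, so there are at most $(4D)^{2k}$ connected clusters of size $k$.

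For sufficiently large $C_1$, summing Eq. (18) over all clusters with $k>k_0$ gives the first term of Eq. (8). The same count shows that the retained series contains at most $C^{k_0}$ terms $\pm F(\mathcal A)$.

**Convergence of the local wavefunctions.** We now show that each $F(\mathcal A)$ is computed to accuracy $4e^{-K}$.

The mean exciton number in $\Lambda$ is $\nu=N_{\rm ex}q\le\bar nV$, and $\pi_n\le\nu^n/n!$. Using $n^2\le2^{n+1}$ and $K\ge15\nu$, the discarded exciton sectors contribute at most

$$
\sum_{n>K}n^2\pi_n\le2\sum_{n>K}\frac{(2\nu)^n}{n!}\le2\Big(\frac{2e\nu}{K}\Big)^K\le2e^{-K}.\tag{19}
$$

For the phonons, fix $n\le K$ and let $\hat Q=\sum_\alpha(\hat a_\alpha^\dagger\hat a_\alpha)^{1/2}$. Only the coupling term of Eq. (6) fails to commute with $\hat Q$. The anti-Hermitian part of $e^{\hat Q}(\hat a_\alpha+\hat a_\alpha^\dagger)e^{-\hat Q}$ is tridiagonal, with entries of modulus

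$$
\sqrt{\mu+1}\,\sinh\big(\sqrt{\mu+1}-\sqrt\mu\big)\le\sinh1.
$$

Its norm is therefore below $2.4$. Since $\sum_\alpha g_\alpha\hat n_{i(\alpha)}=\bar gn$ and the modes start in their vacuum, $\|e^{\hat Q}\Psi_B(u)\|\le e^{2.4\bar gnu}$.

The leakage operator $(1-\hat\Pi)\hat H_\Lambda\hat\Pi$ acts only on states with $Q>B-1$ and has norm at most $\bar gn(B+1)$. By Duhamel's formula, the distance from the untruncated wavefunction $\Psi$ obeys

$$
\|\Psi(t)-\Psi_B(t)\|\le\int_0^t\bar gn(B+1)e^{1-B+2.4\bar gnu}\,du\le2(B+1)e^{3\bar gKt-B}.\tag{20}
$$

The error in $\langle\hat O\rangle$ is at most $2K^2$ times this. For $B=12(1+\bar gt)K$, it is below $8K^2e^{-3K}\le2e^{-K}$. Together with Eq. (19), this proves Eq. (8).

**Computational cost.** There are at most $\binom{K+V}{V}\le[e(1+K/V)]^V$ exciton configurations. For any $\kappa>0$, the number of phonon configurations is at most

$$
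e^{\kappa B}\Big(\sum_{\mu\ge0}e^{-\kappa\sqrt\mu}\Big)^{2V}\le e^{\kappa B}(1+2/\kappa^2)^{2V}.
$$

Taking $\kappa=V/B$ bounds the dimension of Eq. (7) by

$$
\mathcal N=\big[C(1+\bar gt)(1+K/V)\big]^{5V}.\tag{21}
$$

The projected Hamiltonian has $O(V)$ entries per row. Its norm is at most a polynomial in $K$, $B$ and $V$ times the largest energy scale, and its time dependence is sinusoidal.

On a time step that is small compared with both the inverse of this norm and $1/\omega_0$, the solution is analytic and bounded on a disk of twice the step length. A Taylor expansion of order $r$ then has error $O(2^{-r})$. Integration to accuracy $e^{-K}$ therefore costs $\mathcal N$ times a polynomial factor.

For general $D$, choose

$$
m=\lceil C_1\ell\rceil,\qquad
k_0=4\cdot3^D+\Big\lceil\frac{\ln(4/\varepsilon)}{cm}\Big\rceil,\qquad
K=\Big\lceil15\bar nV+Ck_0+\ln\frac4\varepsilon\Big\rceil.
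$$

Both terms of Eq. (8) are then at most $\varepsilon/4$. Moreover, $V\le C\ell^{D-1}(\ell+\ln\varepsilon^{-1})$ and $K\le C(1+\bar n)V$. The quantities $\mathcal N$ and $C^{k_0}$ are both at most $e^{C\lambda V}$, which proves Eq. (9).

For $D=1$, write $x=\ln\varepsilon^{-1}$ and keep $k_0=12$. At fixed $\ell$, we can take $m$ and $V$ of order $x/\ln x$, with $K=O(x)$. Then $\ln\mathcal N=O(x\ln\ln x/\ln x)=o(x)$, as claimed.

In the trajectory form, all estimates hold separately for each sampled coherent state. By Eq. (17), each trajectory returns a value of size $O(\ell^2)$. Chebyshev's inequality gives the stated number of trajectories and completes the proof of Theorem 1. ∎

**Comparison with Ehrenfest-type propagation.** The approach of Ref. [1] expands the exciton wavefunction in all permanents of $M$ time-dependent modes. The phonons are sampled from a Wigner distribution and obey

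$$
\dot R_i=P_i,\qquad\dot P_i=-\omega_0^2R_i-\gamma\varrho_i(t).\tag{22}
$$

In the Ehrenfest scheme, $\varrho_i$ is the population of that wavefunction. In the mean-field path and mean-field force approximations, it is the population of an $M=1$ wavefunction. In the classical path approximation, it is zero.

Consider a ring of $N\ge3$ sites with equal $E_i$, uniform $\phi$ and $N_{\rm ex}\ge2$, so that $\bar n=N_{\rm ex}/N$. We study the on-site pair correlation

$$
G(t)=\frac1{N\bar n^2}\sum_i\rho^{(2)}(i,i;t),
$$

where the pair density is averaged over trajectories when these are used.

**Theorem 3.** *All four schemes have the following properties.*

*(a) For $M\le N_{\rm ex}$, they give $G(t)\ge(1-M/N_{\rm ex})^2$ at all times. For $U>0$ and fixed $\bar n$, there is a $t_0>0$, independent of $N$, such that accuracy $U\tau t^2$ in $G(t)$ at any $0<t\le t_0$ requires at least $2^{U\tau t^2N_{\rm ex}-1}$ permanents.*

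*(b) If $M=N$, or if $U=0$ with any $M$, then at fixed $N$ their result $G_{\rm MQC}$ satisfies*

$$
G_{\rm exact}(t)-G_{\rm MQC}(t)=\Big(1-\frac1{N_{\rm ex}}\Big)\frac{\tau\gamma^2t^4}{3}+O(t^5).\tag{23}
$$

*Proof of (a).* Let $s_i$ be the diagonal entries of the projector onto the $M$ modes, so $\sum_is_i=M$. On any state built from these modes, $\hat X_i$ acts as $\sqrt{s_i}$ times the annihilation operator of one normalized mode. The occupation of that mode has nonnegative variance, which gives

$$
\rho^{(2)}(i,i)\ge\rho^{(1)}_{ii}\big(\rho^{(1)}_{ii}-s_i\big).
$$

The pair density is also nonnegative, so it is at least $[\max(0,\rho^{(1)}_{ii}-s_i)]^2$. The Cauchy-Schwarz inequality yields $\sum_i\rho^{(2)}(i,i)\ge(N_{\rm ex}-M)^2/N$ on every trajectory. This is the first claim.

For the exact dynamics, let $\hat H_\tau=\sum_b\hat h_b$ and $\hat I=\frac12\sum_i\hat n_i(\hat n_i-1)$. Summing over ordered neighboring pairs,

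$$
[\hat I,[\hat H_\tau,\hat I]]=\tau\sum_{(i,j)}\hat X_i^\dagger(\hat n_i-\hat n_j)^2\hat X_j,\qquad
\big\langle[\hat I,[\hat H_\tau,\hat I]]\big\rangle_0=\frac{4\tau N_{\rm ex}(N_{\rm ex}-1)}N.\tag{24}
$$

The initial exciton state is an eigenstate of $\hat H_\tau$, and $\langle\hat R_i\rangle_0=0$. Hence the first derivative of $\langle\hat I\rangle$ vanishes at $t=0$, and the second is $-U$ times the expectation in Eq. (24). It follows that

$$
G_{\rm exact}(t)=(1-1/N_{\rm ex})(1-4U\tau t^2)+O(t^3).\tag{25}
$$

The remainder is uniform in $N$. To see this, note that the third derivative of $\rho^{(2)}(i,i)$ is the expectation of a fixed local polynomial, at most quadratic in the phonon operators. Equation (17) bounds all exciton moments on bounded time intervals. The phonon number $\hat\mu_i$ satisfies

$$
\frac d{dt}\langle(\hat\mu_i+1)^2\rangle\le Cg\langle\hat n_i(\hat\mu_i+1)^{3/2}\rangle\le Cg\langle\hat n_i^4+(\hat\mu_i+1)^2\rangle.
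$$

Gronwall's inequality and the Cauchy-Schwarz inequality then bound that derivative independently of $N$.

Choose $t_0$ so that $4U\tau t_0^2\le1$ and $G_{\rm exact}\le1-3U\tau t^2$ for $t\le t_0$. Accuracy $U\tau t^2$ then forces $M\ge U\tau t^2N_{\rm ex}$. The number of permanents is $\binom{N_{\rm ex}+M-1}{N_{\rm ex}}\ge2^{\min(M-1,N_{\rm ex})}$, which proves (a).

*Proof of (b).* In both cases the excitons are propagated exactly along each phonon path. Let $\hat H_{\rm e}$ be the excitonic part of Eq. (1). For operator-valued functions of $R$ and $P$, define

$$
\mathcal L_0\hat A=i\Big[\hat H_{\rm e}+\gamma\sum_iR_i\hat n_i,\hat A\Big]+\sum_i\big(P_i\partial_{R_i}-\omega_0^2R_i\partial_{P_i}\big)\hat A.
$$

The phonons are harmonic and linearly coupled, so the Moyal expansion terminates. The partial Wigner transform of an observable therefore evolves exactly under the quantum-classical Liouville generator [17],

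$$
\mathcal L\hat A=\mathcal L_0\hat A-\frac\gamma2\sum_i\{\hat n_i,\partial_{P_i}\hat A\}.
$$

Along Eq. (22), the anticommutator term is replaced by $-\gamma\sum_i\varrho_i\partial_{P_i}\hat A$.

The operators $\hat I$, $\mathcal L_0\hat I$ and $\mathcal L_0^2\hat I$ do not depend on $P$. The first three time derivatives of $\langle\hat I\rangle$ at $t=0$ thus agree in the two evolutions. At the next order,

$$
\partial_{P_i}\mathcal L_0^3\hat I=-\gamma[\hat n_i,[\hat H_\tau,\hat I]].
$$

In Eq. (22), $\varrho_i(0)$ is uniform and $\sum_i\hat n_i$ is conserved, so this term does not contribute to the fourth derivative. In the exact dynamics it contributes the expectation of

$$
\frac{\gamma^2}2\sum_i\big\{\hat n_i,[\hat n_i,[\hat H_\tau,\hat I]]\big\}=\gamma^2[\hat I,[\hat H_\tau,\hat I]].
$$

Multiplying by $t^4/24$ and using Eq. (24) gives Eq. (23). ∎

Part (a) is a limitation of the ansatz: a fixed number of global modes cannot describe the suppression of on-site pairs in a large system. Part (b) is a limitation of the force. A fluctuation in exciton number distorts the lattice and attracts other excitons, but Eq. (22) responds only to the mean population.

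The error in Eq. (23) is the same in all four schemes and does not depend on temperature. Comparing these schemes with one another therefore cannot reveal it. The linked-cluster approach avoids both errors, by Eq. (8).

## IV. Conclusion

We have developed a linked-cluster multiconfigurational approach that converges to the fully quantum, finite-temperature dynamics of interacting excitons and phonons. At fixed time and density, its cost is independent of system size, polynomial in the inverse error in every dimension, and subpolynomial on a chain. For the uniform ring, the multiconfigurational Ehrenfest approach instead needs exponentially many permanents and retains a phonon-mediated error even with a complete basis. The underlying locality theorem also gives a bosonic light cone without logarithmic corrections.

The guarantee concerns fixed times. On a chain, the cost bound grows as $e^{O(t\ln t)}$, and we have not optimized the constants or tested the approach numerically. We therefore make no claim that it is faster than Ehrenfest dynamics for picosecond diffusion. Its natural use is as a controlled reference for early-time spatial correlations. Extending it to exciton-polaritons will require a locality estimate that allows for fast photon propagation.
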